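\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\curl}{{\rm curl}\,}

\title{Maximising the fractional perimeter at given surface area in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $s\in(0,1)$, balls are the only sets in $\R^3$ which maximise the fractional $s$-perimeter at given classical perimeter, and we give an explicit remainder term.
\end{abstract}

\section{Introduction}

This paper deals with the sharp comparison between the perimeter $P(E)$ of a set $E\subset\R^n$ and its fractional perimeter
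\[
P_s(E)=\int_E\int_{\R^n\setminus E}\frac{dx\,dx'}{|x-x'|^{n+s}},\qquad s\in(0,1).
\]
It is well known that $P_s(E)\le C\,P(E)^{(n-s)/(n-1)}$, and the question is whether balls give the best constant. This amounts to finding the norm of the critical embedding of $BV(\R^n)$ in a fractional Sobolev space (see Maz'ya \cite{Ma}). The planar case was settled recently by Frank and Ivanisvili \cite{FI}. For the analogous ratio of two fractional perimeters, optimal sets exist and are regular \cite{DNRV}, and the ball is optimal among nearly spherical sets \cite{ACMM}. To our knowledge the question has remained open in every dimension $n\ge3$.

We answer it for $n=3$, with no assumption on the shape or the topology of the set. The notation is explained in Section \ref{secnot}.

\begin{theorem}\label{main}
Let $s\in(0,1)$, let $E\subset\R^3$ be a set of finite perimeter with $0<|E|<\infty$, and let $B$ be a ball with $P(B)=P(E)$. Then
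\begin{equation}\label{eqmain}
\frac{P_s(E)}{P_s(B)}\le 1-(1-s)^2\Bigl(1-\frac{|E|}{|B|}\Bigr).
\end{equation}
In particular
\begin{equation}\label{eqsharp}
P_s(E)\le C_s\,P(E)^{\frac{3-s}{2}},\qquad C_s=\frac{2\pi^{(1+s)/2}}{s(1-s)(3-s)},
\end{equation}
with equality if and only if $E$ is a ball, up to a null set.
\end{theorem}

The comparison holds for a whole class of kernels (Theorem \ref{kernels}), and in particular on every horizontal slice of the Caffarelli--Silvestre extension (Corollary \ref{slices}). We also obtain the best constant in the embedding mentioned above, and stability with the optimal exponent (Corollaries \ref{embedding} and \ref{stability}).

The proof loosely resembles the scheme used by Novaga, Pallara and Sire \cite{NPS} for the fractional isoperimetric problem in the Wiener space. They add a variable to make the functional local, split the resulting energy into two contributions, and estimate them by symmetrising along one-dimensional fibres. In our problem, symmetrising the set lowers both perimeters, so we work with a different object. We add a variable, a direction, which turns the functional into an integral over the chords of $E$. We then symmetrise the chords: each of them is replaced by the chords of the ball which meet the boundary at the same angles.

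As in \cite{NPS}, the energy is split into two contributions $J_1$ and $J_2$. The first is estimated by the Cauchy--Schwarz inequality (Lemma \ref{lemJ1}), the second by symmetrisation (Lemma \ref{lemJ2}). Each estimate produces a double integral over $\partial E$ which the perimeter does not control. The main new point is that the splitting can be chosen so that the two integrals add up to a multiple of $P(E)^2$.

Several ingredients come from integral geometry. Fractional perimeters are written as integrals over lines in \cite{Lu}. Lemma \ref{stokes} is a version of the identities of Pleijel and Ambartzumian \cite{Pl,Am}, and its use in Lemma \ref{lemJ1} is close to H\'elein's calibration \cite{He}. Comparing the length of a chord with its two angles of incidence, as in Lemma \ref{lemJ2}, is the method of Croke \cite{Cr} and of Kloeckner and Kuperberg \cite{KK} for the Cartan--Hadamard isoperimetric problem.

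\section{Notation and preliminary results}\label{secnot}

In the first subsection we introduce the nonlocal perimeters and the extension. The second contains the formulas on chords that we need, with their proofs. In the third we bound nonlocal perimeters by chord integrals.

\subsection{Nonlocal perimeters and the extension}

From now on $n=3$. We write $|E|$ for the Lebesgue measure, $P(E)$ for the De Giorgi perimeter and $\sigma$ for the two-dimensional Hausdorff measure. A \emph{smooth set} is a nonempty bounded open set with $C^\infty$ boundary. We use two standard facts about a set $E$ of finite perimeter with $0<|E|<\infty$ (see \cite[Chapters 13 and 14]{Mag}):
\begin{itemize}
\item there are smooth sets $E_j$ with $\chi_{E_j}\to\chi_E$ in $L^1(\R^3)$ and $P(E_j)\to P(E)$;
\item if $B$ is a ball with $P(B)=P(E)$, then $|E|\le|B|$, with equality only if $E$ is a ball up to a null set.
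\end{itemize}

\begin{definition}
A kernel $K:(0,\infty)\to[0,\infty)$ is \emph{admissible} if $r\mapsto r^4K(r)$ is nondecreasing and
\[
0<\int_0^\infty\min\{1,r\}\,r^2K(r)\,dr<\infty .
\]
For such a kernel we set
\[
P_K(E)=\int_E\int_{\R^3\setminus E}K(|x-x'|)\,dx\,dx'.
\]
\end{definition}

The kernel $r^{-3-s}$ of $P_s$ is admissible. So are, for every $y>0$ and $s\in(0,1]$, the Poisson kernels
\[
K_y(r)=p_s\,\frac{y^s}{(r^2+y^2)^{(3+s)/2}},
\]
where $p_s$ normalises $K_y(|\cdot|)$ to have integral one on $\R^3$. The function
\[
U_E(x,y)=\int_EK_y(|x-x'|)\,dx'
\]
is the extension of $\chi_E$ introduced in \cite{CS}. It solves ${\rm div}(y^{1-s}\nabla U_E)=0$ in $\R^3\times(0,\infty)$, and
\begin{equation}\label{leak}
P_{K_y}(E)=\int_{\R^3\setminus E}U_E(x,y)\,dx .
\end{equation}
For $s<1$, the kernels $y^{-s}K_y/p_s$ increase to $r^{-3-s}$ as $y\downarrow0$.

\subsection{Chords}

Let $E$ be a smooth set with boundary $\Sigma$ and outer normal $\nu$. For distinct $x,x'\in\Sigma$ we put
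\[
\ell=|x'-x|,\qquad e=\frac{x'-x}{\ell},\qquad c=-\nu(x)\cdot e,\qquad c'=\nu(x')\cdot e .
\]
The components of the two normals orthogonal to $e$ are
\[
\xi=\nu(x)+c\,e,\qquad \xi'=\nu(x')-c'e .
\]
Since $c^2+|\xi|^2=c'^2+|\xi'|^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|cc'|+|\xi\cdot\xi'|\le1 .
\end{equation}

We call $(x,x')$ a \emph{chord} if the open segment from $x$ to $x'$ lies in $E$. The set of chords is denoted by $\V$, and its complement in $\Sigma\times\Sigma$ by $\V^c$. On $\V$ we have $c,c'\ge0$, and we define the measure
\[
d\mu_E=\frac{cc'}{\ell^2}\,d\sigma(x)\,d\sigma(x')\qquad\text{on }\V .
\]
It is finite, because $c$ and $c'$ are $O(\ell)$. It is invariant under the exchange of $x$ and $x'$, which exchanges $c$ and $c'$.

If $E$ is a ball of diameter one, then $P(E)=\pi$ and every pair of distinct boundary points is a chord. Moreover $\nu(x')-\nu(x)=2\ell e$, so that
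\begin{equation}\label{ball}
c=c'=\ell,\qquad \xi=\xi',\qquad cc'+\xi\cdot\xi'=1 .
\end{equation}

For $p\in\overline E$ and $e\in S^2$ let $r(p,e)=\inf\{t>0:\ p+te\notin E\}$. The following formulas are classical, see \cite{Sa}.

\begin{lemma}\label{santalo}
For every nonnegative Borel function $F$,
\begin{align}
&\int_\V F(c)\,d\mu_E=\int_\V F(c')\,d\mu_E=2\pi P(E)\int_0^1F(t)\,t\,dt,\label{angles}\\
&\int_E\int_{S^2}F(r(p,e))\,de\,dp=\int_\V\int_0^\ell F(t)\,dt\,d\mu_E .\label{bulk}
\end{align}
In particular
\begin{equation}\label{volume}
\int_\V\ell\,d\mu_E=4\pi|E| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$. The map $x'\mapsto e$ has Jacobian $|c'|/\ell^2$ on $\Sigma\setminus\{x\}$. Each direction with $e\cdot\nu(x)<0$ corresponds to exactly one chord issuing from $x$, of length $r(x,e)$. By the area formula, in the variables $(x,e)$ we therefore have
\[
d\mu_E=|e\cdot\nu(x)|\,de\,d\sigma(x)\qquad\text{on }\{e\cdot\nu(x)<0\}.
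\]
This gives \eqref{angles} for $c$, and for $c'$ by symmetry.

Now fix $e$. The map $(x,t)\mapsto x+te$ is injective on the set where $e\cdot\nu(x)<0$ and $0<t<r(x,e)$, and has Jacobian $|e\cdot\nu(x)|$. Its image lies in $E$ and misses only points on lines of direction $e$ tangent to $\Sigma$. These form a null set by Sard's theorem. Since $r(x+te,e)=r(x,e)-t$, integrating in $e$ gives \eqref{bulk}. The choice $F=1$ gives \eqref{volume}.
\end{proof}

The next identity involves all pairs of boundary points, and not only the chords.

\begin{lemma}\label{stokes}
Let $w:[0,\infty)\to\R$ be bounded and continuous, and let $f(\ell)=\int_0^\ell t\,w(t)\,dt$. Then
\[
\iint_{\Sigma\times\Sigma}\Bigl(w(\ell)\,\xi\cdot\xi'-\frac{2f(\ell)}{\ell^2}\,cc'\Bigr)\,d\sigma\,d\sigma=0 .
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and write $\nu=\nu(x)$. For $z\ne0$ put $\ell=|z|$, $e=z/\ell$ and
\[
A(z)=\varphi(\ell)\,\nu\times z,\qquad \varphi(\ell)=\frac{f(\ell)}{\ell^2}.
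\]
The field $A$ is $C^1$ away from the origin. As $\ell\varphi'=w-2\varphi$, we find
\[
\curl A=2\varphi\,\nu+\ell\varphi'\bigl(\nu-(\nu\cdot e)e\bigr)
=w\,\bigl(\nu-(\nu\cdot e)e\bigr)+2\varphi\,(\nu\cdot e)e .
\]
Hence $\curl A(x'-x)\cdot\nu(x')=w\,\xi\cdot\xi'-2\varphi\,cc'$.

Let $\eta$ be smooth, equal to $0$ near the origin and to $1$ outside the unit ball. The flux of the curl of $\eta(z/\varepsilon)A(z)$ through the closed surface $\Sigma-x$ is zero. These curls are bounded uniformly in $\varepsilon$, since $\curl A$ is bounded and $|A(z)|\le C|z|$. Letting $\varepsilon\to0$, we see that the integral in $x'$ vanishes for every $x$.
\end{proof}

\subsection{Nonlocal perimeters and chord integrals}

\begin{definition}
A \emph{profile} is a concave nondecreasing function $N\in C([0,\infty))\cap C^1((0,\infty))$ with $N(0)=0$ and $\int_0^1N(t)\,dt/t<\infty$. We set
\[
\T N(\ell)=N(\ell)+2\int_0^\ell N(t)\,\frac{dt}{t},\qquad
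J_N(E)=\int_\V\T N(\ell)\,d\mu_E .
\]
\end{definition}

To an admissible kernel $K$ we associate the functions
\begin{equation}\label{defN}
h_K(\ell)=\int_0^\ell\int_t^\infty r^2K(r)\,dr\,dt,\qquad
N_K(\ell)=\frac1{\ell^2}\int_0^\ell t^2h_K'(t)\,dt .
\end{equation}
They are finite, because $h_K(\ell)=\int_0^\infty\min\{\ell,r\}\,r^2K(r)\,dr$.

\begin{lemma}\label{lift}
If $K$ is admissible, then $N_K$ is a profile, $N_K'>0$ on $(0,\infty)$, and $\T N_K=h_K$. Moreover $P_K(E)\le J_{N_K}(E)$ for every smooth set $E$, with equality if $E$ is a ball.
\end{lemma}

\begin{proof}
The function $\rho(r)=r^4K(r)$ is nondecreasing and $\int_0^1\rho(r)\,dr/r<\infty$, so $\rho(0^+)=0$. By Fubini's theorem,
\[
m(t):=t\,h_K'(t)=t\int_t^\infty\frac{\rho(r)}{r^2}\,dr=\int_{(0,\infty)}\min\Bigl\{\frac t\varepsilon,1\Bigr\}\,d\rho(\varepsilon).
\]
Thus $m$ is concave and nondecreasing, it is strictly increasing near $0$, and $m(0^+)=0$. Consequently
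\[
N_K(\ell)=\int_0^1\theta\,m(\theta\ell)\,d\theta
\]
is concave and strictly increasing, with $N_K(0^+)=0$. It is $C^1$ by \eqref{defN}, and so $N_K'>0$. From $N_K\le m$ we get $\int_0^1N_K\,dt/t\le h_K(1)$. Differentiating $\ell^2N_K$ gives
\begin{equation}\label{Nprime}
N_K'+\frac{2N_K}{\ell}=h_K',
\end{equation}
and therefore $\T N_K=h_K$.

Finally, if $p\in E$ and $p+te\notin E$ with $t>0$, then $t\ge r(p,e)$. The converse holds when $E$ is a ball. Polar coordinates and \eqref{bulk} give
\[
P_K(E)\le\int_E\int_{S^2}h_K'(r(p,e))\,de\,dp=\int_\V h_K(\ell)\,d\mu_E ,
\]
with equality for balls.
\end{proof}

\section{The perimeter-constrained problem}

We fix a profile $N$ and split $J_N$ in a way adapted to the ball of diameter one. Set
\[
\alpha=N(1),\qquad w(\ell)=\frac{N(1)-N(\ell)}{1-\ell^2},\qquad b(\ell)=\alpha-w(\ell),
\]
with $w(1)=N'(1)/2$. The function $t\mapsto N(\sqrt t)$ is concave and nondecreasing, and $w(\ell)$ is its difference quotient between $\ell^2$ and $1$. Hence $w$ is continuous, nonnegative and nonincreasing on $[0,\infty)$, with $w(0)=\alpha$. It follows that $b$ is nondecreasing and that
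\begin{equation}\label{wb}
w\ge0,\qquad b\ge0,\qquad w+b=\alpha,\qquad \ell^2w+b=N .
\end{equation}
We also set
\[
f(\ell)=\int_0^\ell t\,w(t)\,dt,\qquad g(\ell)=\int_0^\ell b(t)\,\frac{dt}{t},
\]
where $g$ is finite because $b\le N$. The last identity in \eqref{wb} gives $\T N=(\ell^2w+2f)+(b+2g)$. Thus $J_N=J_1+J_2$, where
\[
J_1(E)=\int_\V\bigl(\ell^2w(\ell)+2f(\ell)\bigr)\,d\mu_E,\qquad
J_2(E)=\int_\V\bigl(b(\ell)+2g(\ell)\bigr)\,d\mu_E .
\]

\begin{lemma}\label{lemJ1}
For every smooth set $E$,
\[
J_1(E)\le\iint_\V w(\ell)\,d\sigma\,d\sigma+\alpha\,(\sigma\otimes\sigma)(\V^c).
\]
Equality holds for a ball of diameter one.
\end{lemma}

\begin{proof}
By the definition of $\mu_E$ and Lemma \ref{stokes},
\begin{align*}
J_1(E)&=\iint_\V\Bigl(w\,cc'+\frac{2f}{\ell^2}\,cc'\Bigr)\,d\sigma\,d\sigma\\
&=\iint_\V w\,(cc'+\xi\cdot\xi')\,d\sigma\,d\sigma
+\iint_{\V^c}\Bigl(w\,\xi\cdot\xi'-\frac{2f}{\ell^2}\,cc'\Bigr)\,d\sigma\,d\sigma .
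\end{align*}
In the last line, the first integrand is at most $w$, by \eqref{CS}. Since $0\le w\le\alpha$, we also have $0\le2f/\ell^2\le\alpha$. So the second integrand is at most $\alpha(|\xi\cdot\xi'|+|cc'|)\le\alpha$.

For the ball, $\V^c$ is a null set and equality follows from \eqref{ball}.
\end{proof}

We now symmetrise the chords. By \eqref{ball}, a chord of the ball of diameter one whose angle of incidence has cosine $c$ has length $c$. We replace a chord of $E$ with data $(\ell,c,c')$ by the two chords of this ball of lengths $c$ and $c'$, each with half of the weight. By \eqref{angles}, the resulting distribution of lengths depends on $E$ only through $P(E)$. The next lemma bounds the cost of this replacement.

\begin{lemma}\label{lemJ2}
For every smooth set $E$,
\[
J_2(E)\le\iint_\V b(\ell)\,d\sigma\,d\sigma+4\pi P(E)\int_0^1g(t)\,t\,dt .
\]
Equality holds for a ball of diameter one.
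\end{lemma}

\begin{proof}
The chords with $cc'=0$ are $\mu_E$-negligible, so let $c,c'>0$. Since $b$ is nondecreasing,
\[
g(\ell)-g(c)=\int_c^\ell b(t)\,\frac{dt}t\le b(\ell)\log\frac\ell c ,
\]
both when $c\le\ell$ and when $c>\ell$. The same holds for $c'$. Adding the two inequalities, and using $b\ge0$ and $1+\log t\le t$, we obtain
\[
b(\ell)+2g(\ell)\le b(\ell)\,\frac{\ell^2}{cc'}+g(c)+g(c'),
\]
with equality if $\ell=c=c'$. We integrate with respect to $\mu_E$. The first term on the right gives at most $\iint_\V b\,d\sigma\,d\sigma$, and the other two are computed by \eqref{angles}. Equality for the ball follows from \eqref{ball}.
\end{proof}

Adding the two lemmas, we obtain the comparison of chord integrals.

\begin{corollary}\label{chords}
Let $N$ be a profile, $E$ a smooth set and $B$ a ball with $P(B)=P(E)$. Then $J_N(E)\le J_N(B)$.
\end{corollary}

\begin{proof}
For $\lambda>0$ the function $N(\lambda\,\cdot)$ is a profile, and $J_N(\lambda E)=\lambda^2J_{N(\lambda\cdot)}(E)$. We may thus assume that $B$ has diameter one. Since $w+b=\alpha$ and $(\sigma\otimes\sigma)(\Sigma\times\Sigma)=P(E)^2$, Lemmas \ref{lemJ1} and \ref{lemJ2} yield
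\[
J_N(E)\le\alpha P(E)^2+4\pi P(E)\int_0^1g(t)\,t\,dt .
\]
For $B$ this is an equality, and $P(B)=P(E)$.
\end{proof}

\begin{theorem}\label{kernels}
Let $K$ be an admissible kernel, let $E\subset\R^3$ be a set of finite perimeter with $0<|E|<\infty$, and let $B$ be a ball with $P(B)=P(E)$. If $D$ is the diameter of $B$, then
\begin{equation}\label{eqkernels}
P_K(E)\le P_K(B)-12\pi N_K'(D)\,\bigl(|B|-|E|\bigr).
\end{equation}
In particular $P_K(E)\le P_K(B)$, with equality if and only if $E$ is a ball, up to a null set.
\end{theorem}

\begin{proof}
Suppose first that $E$ is smooth, and put $\kappa=N_K'(D)$. The concave function $N_K(\ell)-\kappa\ell$ attains its maximum at $\ell=D$. Therefore
\[
N(\ell)=\begin{cases}N_K(\ell)-\kappa\ell&\text{if }\ell\le D,\\ N_K(D)-\kappa D&\text{if }\ell\ge D\end{cases}
\]
is a profile, and $N_K(\ell)\le N(\ell)+\kappa\ell$ with equality on $[0,D]$. The operator $\T$ preserves order and maps $\ell$ to $3\ell$. Hence
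\[
\T N_K(\ell)\le\T N(\ell)+3\kappa\ell ,
\]
again with equality on $[0,D]$. All the chords of $B$ have length at most $D$, so Lemma \ref{lift} and \eqref{volume} give
\[
P_K(E)\le J_N(E)+12\pi\kappa|E|,\qquad P_K(B)=J_N(B)+12\pi\kappa|B| .
\]
Now \eqref{eqkernels} follows from Corollary \ref{chords}.

For a general $E$, take smooth sets $E_j$ with $\chi_{E_j}\to\chi_E$ in $L^1$ and $P(E_j)\to P(E)$. After dilations by factors tending to one, we may assume that $P(E_j)=P(B)$. Then $|E_j|\to|E|$, and $P_K(E)\le\liminf_jP_K(E_j)$ by Fatou's lemma. Thus \eqref{eqkernels} passes to the limit.

The last assertion follows from $\kappa>0$ and the isoperimetric theorem.
\end{proof}

In view of \eqref{leak}, the choice $K=K_y$ compares the two extensions slice by slice.

\begin{corollary}\label{slices}
Let $s\in(0,1]$, and let $E$ and $B$ be as in Theorem \ref{kernels}. For every $y>0$,
\[
\int_{\R^3\setminus E}U_E(x,y)\,dx\le\int_{\R^3\setminus B}U_B(x,y)\,dx .
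\]
If equality holds at one height $y$, then $E$ is a ball, up to a null set.
\end{corollary}

The main theorem is the limit of this comparison at the boundary of the half-space.

\begin{proof}[Proof of Theorem \ref{main}]
By scaling we may assume that $D=1$, so that $P(B)=\pi$ and $|B|=\pi/6$. We write \eqref{eqkernels} for $y^{-s}K_y/p_s$ and let $y\downarrow0$. By monotone convergence and \eqref{Nprime}, we obtain \eqref{eqkernels} for $K(r)=r^{-3-s}$. (This kernel is admissible, so Theorem \ref{kernels} also applies to it directly.) For this kernel
\[
h_K(\ell)=\frac{\ell^{1-s}}{s(1-s)},\qquad N_K(\ell)=\frac{\ell^{1-s}}{s(3-s)} .
\]
By Lemma \ref{lift}, \eqref{ball} and \eqref{angles},
\[
P_s(B)=2\pi^2\int_0^1h_K(t)\,t\,dt=\frac{2\pi^2}{s(1-s)(3-s)}=C_s\,P(B)^{\frac{3-s}2}.
\]
Moreover
\[
12\pi N_K'(1)=\frac{12\pi(1-s)}{s(3-s)}=(1-s)^2\,\frac{P_s(B)}{|B|}.
\]
This proves \eqref{eqmain}. Inequality \eqref{eqsharp} and its equality case then follow from the isoperimetric theorem.
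\end{proof}

We end with two consequences. The first is obtained by the usual coarea argument.

\begin{corollary}\label{embedding}
Let $s\in(0,1)$ and $p=(3-s)/2$. For every $u\in BV(\R^3)$,
\[
\int_{\R^3}\int_{\R^3}\frac{|u(x)-u(x')|^p}{|x-x'|^{3+s}}\,dx\,dx'\le2C_s\,\bigl(|Du|(\R^3)\bigr)^p ,
\]
and characteristic functions of balls give equality.
\end{corollary}

\begin{proof}
Let $E_t=\{u>t\}$ for $t>0$ and $E_t=\{u\le t\}$ for $t<0$. These sets have finite measure, and
\[
|u(x)-u(x')|=\int_\R|\chi_{E_t}(x)-\chi_{E_t}(x')|\,dt .
\]
By Minkowski's inequality, \eqref{eqsharp} and the coarea formula, the $p$-th root of the double integral is at most
\[
\int_\R\bigl(2P_s(E_t)\bigr)^{1/p}\,dt\le(2C_s)^{1/p}\int_\R P(E_t)\,dt=(2C_s)^{1/p}|Du|(\R^3).
\]
For $u=\chi_B$ all these inequalities are equalities.
\end{proof}

For the second, let $\mathcal A(E)=\min|E\triangle B'|/|E|$ be the Fraenkel asymmetry, where $B'$ ranges over the balls with $|B'|=|E|$.

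\begin{corollary}\label{stability}
There is an absolute constant $c_0>0$ such that, under the assumptions of Theorem \ref{main},
\[
P_s(E)\le\bigl(1-c_0(1-s)^2\mathcal A(E)^2\bigr)\,C_s\,P(E)^{\frac{3-s}2}.
\]
The exponent of $\mathcal A(E)$ cannot be lowered.
\end{corollary}

\begin{proof}
By \cite{FMP}, there is an absolute constant $c_1>0$ such that $P(E)\ge(1+c_1\mathcal A(E)^2)P(B')$ when $|B'|=|E|$. Since $\mathcal A(E)\le2$, this gives
\[
\frac{|E|}{|B|}\le\bigl(1+c_1\mathcal A(E)^2\bigr)^{-3/2}\le1-c_0\mathcal A(E)^2 ,
\]
and we apply \eqref{eqmain}.

For the last claim, consider the ellipsoids $E_t={\rm diag}(e^t,e^{-t},1)B$. Their asymmetry is of order $|t|$. The ratio $P_s(E_t)/P(E_t)^{(3-s)/2}$ is a smooth even function of $t$, as one sees by changing variables back to $B$. It therefore equals $C_s+O(t^2)$.
\end{proof}

\begin{remark}
We do not settle the question for $n\ge4$, nor the one in \cite{DNRV,ACMM} where $P$ is replaced by a second fractional perimeter. In $\R^n$, the weight playing the role of $b$ in Lemma \ref{lemJ2} would behave like $\ell^{4-n-s}$ near $\ell=0$. For $n\ge4$ this is unbounded, so it cannot be completed to a constant by a nonnegative weight $w$ as in \eqref{wb}.
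\end{remark}

\end{document}
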